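\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Type-I blowup solutions for Yang--Mills flow]{A Short Construction of Type-I Blowup Solutions for Yang--Mills Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

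\begin{document}

\begin{abstract}
Kim and Lee constructed an infinite-dimensional family of Yang--Mills flows on $\RR^n$, $5\le n\le 9$, that blow up along Weinkove's shrinking soliton and need not be equivariant. We give a short proof of their theorem. It rests on one inequality, obtained from Duhamel's formula for the heat equation, which converts decay in a Gaussian $L^2$-space into uniform decay. The same inequality bounds the unstable eigenfunctions. The proof also shows that the initial perturbation need not decay at spatial infinity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background for the Yang--Mills flow}
A metric connection on the trivial bundle of rank $n$ over $\RR^n$ is a $1$-form $A=A_i\,dx^i$ with values in $\so(n)$. Its covariant derivative is $D_i=\partial_i+[A_i,\cdot\,]$, and its curvature $F_A$ has components $F_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j]$. We sum over repeated spatial indices and use the Frobenius norm on matrices. The Yang--Mills flow is
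\begin{equation}\label{eq:YM}
\partial_tA=-D_A^*F_A,\qquad\text{that is,}\qquad \partial_tA_j=D_iF_{ij}.
\end{equation}
A gauge transformation $S:\RR^n\to SO(n)$ acts by $S^*A=S^{-1}AS+S^{-1}dS$, and preserves $|F_A|$.

On closed manifolds of dimension at most four the flow exists for all time, by work of R{\aa}de \cite{Rade}, Struwe \cite{Struwe} and Waldron \cite{Waldron}. In higher dimensions it can blow up \cite{Naito,Grotowski,Gastel}. Weinkove \cite{Weinkove} showed that Type-I singularities are modelled on homothetically shrinking solitons. For $5\le n\le9$ he found the explicit solution
\[
\bW(x,t)=\frac1{\sqrt{1-t}}\,W\Big(\frac{x}{\sqrt{1-t}}\Big),\qquad
W_i(y)=\frac{y\,e_i^{T}-e_i\,y^{T}}{a|y|^2+b},
\]
where $e_1,\dots,e_n$ is the standard basis, $a=\sqrt{(n-2)/8}$, and $b=3(n-2)-2a(n+2)>0$.

The stability of $\bW$ among $SO(n)$-equivariant connections is due to Donninger and Sch\"orkhuber \cite{DS} for $n=5$, and to Glogi\'c and Sch\"orkhuber \cite{GS} for $5\le n\le9$. Kim and Lee \cite{KL} proved stability of finite codimension with no symmetry assumption. For $n=5$, Greilhuber and Wallauch \cite{GW} have since shown that all the unstable modes come from translations in space and time. We do not use that result.

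\subsection{Spectral analysis and main theorem}
In similarity variables and de-Turck gauge, the linearization of \eqref{eq:YM} at $W$ is an operator $L$ that is self-adjoint on a Gaussian $L^2$-space. Let $\Pi_{>0}$ be the projection onto the positive spectrum of $-L$. Its kernel is finite-dimensional. The purpose of this paper is to give a simple proof of the following two results of \cite{KL}.

\begin{theorem}\label{thm:intro}
Let $5\le n\le9$, and let $\tilde A_0$ be a smooth $\so(n)$-valued $1$-form that is small in $C^{1,1/2}(\RR^n)$. Then \eqref{eq:YM} has a smooth solution $A$ on $\RR^n\times[0,1)$ with
\[
\Pi_{>0}\big(A(\cdot,0)-W-\tilde A_0\big)=0,
\]
which develops a Type-I singularity at $t=1$ and converges to $\bW$ modulo gauge.
\end{theorem}

\begin{corollary}\label{cor:intro}
Some of these solutions are not gauge equivalent to any $SO(n)$-equivariant solution.
\end{corollary}

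Theorem \ref{thm:main} is the precise version, with the rate of convergence. In \cite{KL} the form $\tilde A_0$ is required to be small in a weighted $C^{2,\alpha}$-norm that forces decay almost like $|y|^{-1}$, so the hypothesis here is weaker. When $\tilde A_0$ does decay, we recover the spatial decay estimates of \cite{KL} in Proposition \ref{prop:weights}.

\subsection{Comments on the method of proof}
The spectral theorem gives decay in the Gaussian space $L^2_\rho$, but the nonlinearity can only be estimated in a uniform norm. Kim and Lee pass from one to the other with a refined Kato inequality, barrier functions, and weighted Schauder estimates on rescaled annuli. They need a second barrier argument for the eigenfunctions, and interpolation between several weights for the nonlinearity.

We replace all of this by a single inequality. If $(\partial_\tau-L)v=h$ and $\delta<\frac12$, then
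\begin{equation}\label{eq:intro}
\sup_\tau e^{\delta\tau}\|v\|_{C^{1,1/2}}
\le C\Big(\|v(0)\|_{C^{1,1/2}}+\sup_\tau e^{\delta\tau}\|h\|_{L^\infty}+\sup_\tau e^{\delta\tau}\|v\|_{L^2_\rho}\Big).
\end{equation}
The reason is that $L=L_0+K$, where $L_0$ generates the heat flow in similarity variables. This flow decays like $e^{-\tau/2}$ in uniform norms. The operator $K$ has order one and its coefficients vanish at infinity, so it can be absorbed at the cost of the last term in \eqref{eq:intro}. With $\delta\le0$, the inequality shows that the unstable eigenfunctions are bounded. With $\delta>0$, it gives the decay needed for a contraction in $C^1$. No maximum principle is involved, so it does not matter that the equation is a system. Schauder theory enters only locally, after the solution has been constructed.

Several ingredients come from earlier work. The gauge fixing is that of \cite{DeTurck,Struwe}, in the form used in \cite{KL}. The choice of the unstable coefficients is the Lyapunov--Perron method, as in \cite{CM,CCMS,KL}. Estimating the rescaled heat kernel in supremum norms is classical in blowup theory; see Bricmont and Kupiainen \cite{BK}. The transfer of decay from a Gaussian space to a stronger norm, using the decay of the potential, is carried out in Sobolev spaces in \cite{DS,BDS,GS}; see also \cite{CRS} for a nonradial problem. The closest approach that we know is that of Glogi\'c, Kistner and Sch\"orkhuber \cite{GKS} for a semilinear heat equation. They make the transfer through a smoothing lemma and the spectrum of the semigroup on an intersection of Sobolev spaces. Here no spectral theory is needed outside $L^2_\rho$. Finally, Lemma \ref{lem:eigen} is in the spirit of Lax's results on symmetrizable operators \cite{Lax}, although we prove it directly.

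\subsection{Organization of the paper}
Section \ref{sec:prelim} sets up the equation and the projection $\Pi_{>0}$. Section \ref{sec:linear} proves \eqref{eq:intro} and its two consequences. Section \ref{sec:main} contains the proofs of the main results. The local regularity theorems that we quote are stated in Appendix \ref{app}. No lemma of \cite{KL} is used.

\section{Preliminaries}\label{sec:prelim}

Write $\jp y=(1+|y|^2)^{1/2}$. The formula for $W$ gives
\begin{equation}\label{eq:W}
\partial_iW_i=0,\qquad y^iW_i=0,\qquad |W|\le C\jp y^{-1},\qquad |\nabla W|+|F_W|\le C\jp y^{-2},\qquad F_W(0)\ne0.
\end{equation}
Throughout, $\nabla$ is the Euclidean derivative in space, and function spaces consist of $\so(n)$-valued $1$-forms unless stated otherwise.

\subsection{The rescaled de-Turck flow}
The de-Turck flow for $\psi=\bW+\phi$ is
\begin{equation}\label{eq:deTurck}
\partial_t\psi=-D_\psi^*F_\psi+D_\psi\omega,\qquad \omega=-D_\psi^*\phi=\partial_i\phi_i+[\bW_i,\phi_i].
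\end{equation}
Given a solution, define
\begin{equation}\label{eq:gauge}
\partial_tS=S\omega,\qquad S(\cdot,0)=\Id,\qquad A=S\psi S^{-1}-(dS)S^{-1}.
\end{equation}
Then $S$ takes values in $SO(n)$, and $S^*A=\psi$. Also $\partial_tA=S(\partial_t\psi-D_\psi\omega)S^{-1}=-D_A^*F_A$. So $A$ solves \eqref{eq:YM} and has the same initial value as $\psi$.

Introduce the similarity variables
\begin{equation}\label{eq:sim}
y=\frac{x}{\sqrt{1-t}},\qquad \tau=-\log(1-t),\qquad u(y,\tau)=\sqrt{1-t}\;\phi(x,t).
\end{equation}
From now on $D_i$ and $F_{ij}$ refer to $W$. To expand \eqref{eq:deTurck}, use that $\bW$ solves \eqref{eq:YM}, that $\partial_iW_i=0$, and that
\[
(F_{W+u})_{ij}=F_{ij}+D_iu_j-D_ju_i+[u_i,u_j],\qquad D_jD_iu_i-D_iD_ju_i=[u_i,F_{ij}].
\]
The result is that \eqref{eq:deTurck} is equivalent to
\begin{equation}\label{eq:rescaled}
\partial_\tau u=Lu+\cN(u),\qquad L=L_0+K,
\end{equation}
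where
\begin{align*}
L_0u&=\Delta u-\tfrac12\,y\cdot\nabla u-\tfrac12u,\\
(Ku)_j&=2[W_i,\partial_iu_j]+[W_i,[W_i,u_j]]+2[u_i,F_{ij}],\\
\cN(u)_j&=2[u_i,D_iu_j]-[u_i,D_ju_i]+[u_i,[u_i,u_j]].
\end{align*}
These are the operators $L$ and $\cN$ of \cite{KL}. By \eqref{eq:W},
\begin{equation}\label{eq:K}
|Ku|\le C\jp y^{-1}\big(|u|+|\nabla u|\big).
\end{equation}

\subsection{Spectral properties}
Let $\rho=e^{-|y|^2/4}$. Let $L^2_\rho$ and $H^1_\rho$ be the corresponding weighted spaces, and write $\jp{\cdot,\cdot}_\rho$ and $\|\cdot\|_\rho$ for the inner product and norm of $L^2_\rho$.

We recall the standard facts about the Ornstein--Uhlenbeck operator $L_0$. It is self-adjoint on $L^2_\rho$, with core $C_c^\infty$. The Hermite polynomials diagonalize it, with eigenvalues $-\frac12,-1,-\frac32,\dots$ of finite multiplicity. Its domain $D(L_0)$ lies in $H^1_\rho$, and $\|\nabla v\|_\rho^2\le\|L_0v\|_\rho\|v\|_\rho$. Its semigroup is the heat flow written in the variables \eqref{eq:sim}:
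\begin{equation}\label{eq:Mehler}
(P_\tau f)(y)=e^{-\tau/2}\,(G_\theta*f)(e^{-\tau/2}y),\qquad \theta=1-e^{-\tau},\qquad G_\theta(z)=(4\pi\theta)^{-n/2}e^{-|z|^2/4\theta}.
\end{equation}

\begin{lemma}\label{lem:spec}
We have $\jp{Kv,w}_\rho=\jp{v,Kw}_\rho$ for $v,w\in H^1_\rho$, and $L$ is self-adjoint on $D(L_0)$. There is an orthonormal basis of $L^2_\rho$ consisting of smooth forms $\xi_k\in D(L_0)$ with $L\xi_k=-\lambda_k\xi_k$ and $\lambda_1\le\lambda_2\le\dots\to\infty$.
\end{lemma}

\begin{proof}
The maps $[W_i,\cdot\,]$ are skew, and $\partial_i(\rho W_i)=0$ by \eqref{eq:W}. So the first two terms of $K$ are symmetric. The third is symmetric because $\jp{[v_i,F_{ij}],w_j}=\jp{v_i,[w_j,F_{ji}]}$ pointwise. By \eqref{eq:K},
\[
\|Kv\|_\rho\le C\big(\|v\|_\rho+\|\nabla v\|_\rho\big)\le\tfrac12\|L_0v\|_\rho+C'\|v\|_\rho .
\]
By the Kato--Rellich theorem \cite[Theorem X.12]{RS}, such a symmetric perturbation of $L_0$ is self-adjoint on $D(L_0)$, is bounded above, and still has core $C_c^\infty$. The graph norms of $L$ and $L_0$ are equivalent, so $L$ has compact resolvent. Its eigenfunctions are smooth by elliptic regularity.
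\end{proof}

Let $I$ be the number of eigenvalues $\lambda_k\le0$. We write
\[
f^k=\jp{f,\xi_k}_\rho,\qquad \Pi_{\le0}f=\sum_{k\le I}f^k\xi_k,\qquad \Pi_{>0}=\Id-\Pi_{\le0}.
\]

\section{Estimates for the linearized flow}\label{sec:linear}

\subsection{Functional spaces}
We use the unweighted norms
\[
\|f\|_0=\sup|f|,\qquad \|f\|_1=\|f\|_0+\|\nabla f\|_0,\qquad \|f\|_X=\|f\|_1+[\nabla f]_{1/2},
\]
where $[\,\cdot\,]_{1/2}$ is the H\"older seminorm on $\RR^n$. Let $X=C^{1,1/2}(\RR^n)$ be the space on which the last norm is finite. Note that $\|f\|_\rho\le C\|f\|_0$. For a form $v$ on $\RR^n\times[0,\infty)$ and $\delta\in\RR$, put
\[
\|v\|_{\bullet,\delta}=\sup_{\tau\ge0}e^{\delta\tau}\|v(\tau)\|_\bullet,\qquad \bullet\in\{0,1,X,\rho\}.
\]
Let $\cE_\delta$ be the Banach space of those $v$ for which $v$ and $\nabla v$ are continuous and $\|v\|_{1,\delta}<\infty$.

For continuous $h$, let $(\cG h)(\tau)=\int_0^\tau P_{\tau-s}h(s)\,ds$, the integral being taken pointwise in $y$. By a \emph{solution} of $(\partial_\tau-L)v=h$ we mean an element $v$ of some $\cE_\beta$ that satisfies
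\begin{equation}\label{eq:mild}
v(\tau)=P_\tau v(0)+\cG(Kv+h)(\tau).
\end{equation}
In the variables $(x,t)$ this is the usual Duhamel formula for the heat equation. Thus a solution satisfies the equation in the sense of distributions, and a classical solution lying in $\cE_\beta$ satisfies \eqref{eq:mild}.

\subsection{Pointwise estimates}

\begin{lemma}\label{lem:heat}
We have $\|P_\tau f\|_X\le e^{-\tau/2}\|f\|_X$. For $\delta<\frac12$,
\[
e^{\delta\tau}\|\cG h(\tau)\|_X\le\Lambda_\delta\sup_{s\le\tau}e^{\delta s}\|h(s)\|_0,
\]
where $\Lambda_\delta<\infty$, and $\Lambda_\delta\to0$ as $\delta\to-\infty$.
\end{lemma}

\begin{proof}
Neither convolution with $G_\theta$ nor composition with $y\mapsto e^{-\tau/2}y$ increases $\|\cdot\|_X$. This gives the first claim. Next, $\|\nabla^mG_\theta*f\|_0\le C\theta^{-m/2}\|f\|_0$ for $m=0,1,2$. Since $[g]_{1/2}^2\le2\|g\|_0\|\nabla g\|_0$ and $\theta^{-1}\le1+\tau^{-1}$, it follows that
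\[
\|P_\tau f\|_X\le C(1+\tau^{-3/4})\,e^{-\tau/2}\|f\|_0 .
\]
So we may take $\Lambda_\delta=C\int_0^\infty(1+s^{-3/4})\,e^{(\delta-1/2)s}\,ds$.
\end{proof}

By dominated convergence, $P_\tau f$, $\cG h$ and their gradients are continuous on $\RR^n\times[0,\infty)$ when $f\in X$ and $h$ is continuous with $\|h\|_{0,\delta}<\infty$.

\begin{lemma}\label{lem:K}
For each $\eta>0$ there is $C_\eta$ such that $\|Kv\|_0\le\eta\|v\|_X+C_\eta\|v\|_\rho$ for all $v\in X$.
\end{lemma}

\begin{proof}
By \eqref{eq:K}, $|Kv|\le\eta\|v\|_X$ outside a large ball $B$. Inside $B$, use \eqref{eq:K} and Ehrling's interpolation inequality
\[
\|v\|_{C^1(\bar B)}\le\eta'\|v\|_{C^{1,1/2}(\bar B)}+C(\eta',B)\|v\|_{L^2(B)} .
\]
It holds for every $\eta'>0$ because $C^{1,1/2}(\bar B)$ embeds compactly in $C^1(\bar B)$.
\end{proof}

The next proposition contains the inequality \eqref{eq:intro}. Note that $\delta$ may be negative.

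\begin{proposition}\label{prop:key}
Let $\delta<\frac12$ and $f\in X$, and let $h$ be continuous with $\|h\|_{0,\delta}<\infty$. Then $(\partial_\tau-L)v=h$ has a unique solution with $v(0)=f$. It satisfies
\begin{equation}\label{eq:modes}
\tfrac{d}{d\tau}v^k=-\lambda_kv^k+h^k\qquad(k\ge1)
\end{equation}
and
\begin{equation}\label{eq:key}
\|v\|_{X,\delta}\le C_\delta\big(\|f\|_X+\|h\|_{0,\delta}+\|v\|_{\rho,\delta}\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $\|Kv\|_0\le C\|v\|_1$, Lemma \ref{lem:heat} shows that $v\mapsto P_\tau f+\cG(Kv+h)$ is a contraction of $\cE_\beta$ for every sufficiently negative $\beta$. The spaces $\cE_\beta$ increase as $\beta$ decreases, so we get existence and uniqueness. The same lemma gives $\|v\|_{X,\beta}<\infty$.

The function $g=Kv+h$ is continuous in $\tau$ with values in $L^2_\rho$, and
\[
v^k(\tau)=\jp{f,P_\tau\xi_k}_\rho+\int_0^\tau\jp{g(s),P_{\tau-s}\xi_k}_\rho\,ds .
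\]
As $\xi_k\in D(L_0)$, we may differentiate to get $\frac{d}{d\tau}v^k=\jp{v,L_0\xi_k}_\rho+\jp{Kv+h,\xi_k}_\rho$. This is \eqref{eq:modes}, by the symmetry of $K$.

Finally, let $m=\sup_{\tau\le T}e^{\delta\tau}\|v(\tau)\|_X$, which is finite for each $T$. By \eqref{eq:mild} and Lemmas \ref{lem:heat} and \ref{lem:K},
\[
m\le\|f\|_X+\Lambda_\delta\big(\eta\,m+C_\eta\|v\|_{\rho,\delta}+\|h\|_{0,\delta}\big).
\]
Take $\eta=1/(2\Lambda_\delta)$, absorb the term $m/2$, and let $T\to\infty$.
\end{proof}

\subsection{Eigenfunction estimates}

\begin{lemma}\label{lem:eigen}
If $k\le I$, then $\xi_k\in X$.
\end{lemma}

\begin{proof}
The space $\Pi_{\le0}(C_c^\infty)$ is dense in the finite-dimensional range of $\Pi_{\le0}$, and therefore equals it. Choose $f\in C_c^\infty$ with $\Pi_{\le0}f=\xi_k$, and let $v$ solve $(\partial_\tau-L)v=0$ with $v(0)=f$. By \eqref{eq:modes},
\[
\|e^{\lambda_k\tau}v(\tau)-\xi_k\|_\rho\le e^{(\lambda_k-\lambda_{I+1})\tau}\|f\|_\rho\longrightarrow0 .
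\]
In particular $\|v\|_{\rho,\lambda_k}<\infty$. By \eqref{eq:key} with $\delta=\lambda_k$, the forms $e^{\lambda_k\tau}v(\tau)$ are bounded in $X$. Their limit $\xi_k$ then lies in $X$, by the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Decaying solutions}
From now on, fix $\delta$ with $0<\delta<\min\{\frac12,\lambda_{I+1}\}$.

\begin{proposition}\label{prop:decay}
Let $f\in X$, and let $h$ be continuous with $\|h\|_{0,\delta}<\infty$. There is exactly one solution $v=\cR(f,h)\in\cE_\delta$ of $(\partial_\tau-L)v=h$ with $\Pi_{>0}(v(0)-f)=0$. It is linear in $(f,h)$, and
\[
\|\cR(f,h)\|_{X,\delta}\le C_0\big(\|f\|_X+\|h\|_{0,\delta}\big).
\]
\end{proposition}

\begin{proof}
Put $Q=\|f\|_X+\|h\|_{0,\delta}$. Any such solution has $v(0)\in X$ by Lemma \ref{lem:eigen}, so it satisfies \eqref{eq:modes}. For $k\le I$ it also has $e^{\lambda_k\tau}v^k(\tau)\to0$. This forces
\begin{equation}\label{eq:data}
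v(0)=f-\sum_{k\le I}\Big(f^k+\int_0^\infty e^{\lambda_ks}h^k(s)\,ds\Big)\xi_k ,
\end{equation}
which proves uniqueness.

Conversely, by Lemma \ref{lem:eigen}, \eqref{eq:data} defines an element of $X$ of norm at most $CQ$. Let $v$ be the solution with this initial value. By \eqref{eq:modes},
\[
v^k(\tau)=
\begin{cases}
\displaystyle-\int_\tau^\infty e^{\lambda_k(s-\tau)}h^k(s)\,ds,& k\le I,\\[2ex]
\displaystyle e^{-\lambda_k\tau}f^k+\int_0^\tau e^{-\lambda_k(\tau-s)}h^k(s)\,ds,& k>I.
\end{cases}
\]
Minkowski's inequality gives
\[
\|v(\tau)\|_\rho\le\int_\tau^\infty\|h(s)\|_\rho\,ds+e^{-\lambda_{I+1}\tau}\|f\|_\rho+\int_0^\tau e^{-\lambda_{I+1}(\tau-s)}\|h(s)\|_\rho\,ds\le CQe^{-\delta\tau}.
\]
Now apply \eqref{eq:key}.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{theorem}\label{thm:rescaled}
There are $\epsilon,r,M>0$ with the following property. If $\|f\|_X<\epsilon$, then \eqref{eq:rescaled} has exactly one solution $u\in\cE_\delta$ with $\|u\|_{1,\delta}\le r$ and $\Pi_{>0}(u(0)-f)=0$. It satisfies
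\begin{equation}\label{eq:est}
\|u\|_{X,\delta}\le M\|f\|_X,\qquad \|u-\cR(f,0)\|_{X,\delta}\le M\|f\|_X^2 .
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:decay}, the solutions in question are the fixed points of $u\mapsto\cR(f,\cN(u))$. The expression $\cN(u)$ is a polynomial in $(u,\nabla u)$ with bounded coefficients and only quadratic and cubic terms. So on the unit ball of $\cE_\delta$,
\[
\|\cN(u)-\cN(w)\|_{0,\delta}\le C_1\big(\|u\|_{1,\delta}+\|w\|_{1,\delta}\big)\|u-w\|_{1,\delta}.
\]
Take $r=\min\{1,(4C_0C_1)^{-1}\}$ and $\epsilon=r/(2C_0)$. On the closed ball of radius $r$ the map has Lipschitz constant at most $\frac12$, and it sends $0$ to a point of norm at most $r/2$. It therefore has a unique fixed point $u$ in that ball.

We have $\|u\|_{X,\delta}\le C_0\|f\|_X+\frac12\|u\|_{1,\delta}$, which gives the first estimate. The second follows from $u-\cR(f,0)=\cR(0,\cN(u))$.
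\end{proof}

We now return to the Yang--Mills flow. A solution of \eqref{eq:YM} is called \emph{classical} if $A$, $\nabla A$, $\nabla^2A$ and $\partial_tA$ are continuous on $\RR^n\times[0,1)$.

\begin{theorem}\label{thm:main}
Let $5\le n\le9$, $0<\alpha<1$ and $0<\delta<\min\{\frac12,\lambda_{I+1}\}$. There are $\epsilon,M>0$ such that, for every $\tilde A_0\in X\cap C^{2,\alpha}_{\loc}$ with $\|\tilde A_0\|_X<\epsilon$, there exist a classical solution $A$ of \eqref{eq:YM} and gauge transformations $S(t)$ with the following properties.
\begin{enumerate}
\item[(a)] $\Pi_{>0}\big(A(\cdot,0)-W-\tilde A_0\big)=0$.
\item[(b)] For all $t\in[0,1)$,
\[
\frac{\|S(t)^*A(\cdot,t)-\bW(\cdot,t)\|_{L^\infty}}{\|\bW(\cdot,t)\|_{L^\infty}}\le M\|\tilde A_0\|_X\,(1-t)^\delta .
\]
\item[(c)] As $t\to1$, we have $(1-t)\|F_A(\cdot,t)\|_{L^\infty}\to\|F_W\|_{L^\infty}$ and $(1-t)|F_A(0,t)|\to|F_W(0)|>0$. Thus $A$ has a Type-I singularity at $(0,1)$.
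\item[(d)] If $\tilde A_0$ is smooth, then $A$ and $S$ are smooth on $\RR^n\times[0,1)$. In general, $A$ becomes smooth on $\RR^n\times(0,1)$ after one time-independent gauge transformation.
\end{enumerate}
\end{theorem}

The norm $\|\tilde A_0\|_{2,\alpha}^{(d)}$ used in \cite[Theorem 4.2]{KL} has $d<0$. It dominates the $C^2(\RR^n)$-norm, and hence $\|\tilde A_0\|_X$, up to a constant. So all the data of that theorem are covered. Remark \ref{rem:smooth} explains why its assertion of smoothness must be read as in (d).

\begin{proof}
Let $u$ be given by Theorem \ref{thm:rescaled} with $f=\tilde A_0$, and define $\phi$ by \eqref{eq:sim}. Then $\phi$ and $\nabla\phi$ are continuous on $\RR^n\times[0,1)$, and $\phi$ is a distributional solution of \eqref{eq:deTurck}. That equation has the form
\begin{equation}\label{eq:semilinear}
(\partial_t-\Delta)\phi=\Phi(x,t,\phi,\nabla\phi),
\end{equation}
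with $\Phi$ smooth for $t<1$. The difference $\phi(\cdot,0)-\tilde A_0$ is a linear combination of $\xi_1,\dots,\xi_I$, and so is smooth.

\emph{Smooth data.} If $\tilde A_0$ is smooth, repeated application of Theorem \ref{thm:heat} to \eqref{eq:semilinear} shows that $\phi$ is smooth on $\RR^n\times[0,1)$. Then $S$ and $A$, defined by the linear ODE \eqref{eq:gauge}, are smooth as well. The connection $A$ solves \eqref{eq:YM} with $A(\cdot,0)=W+u(0)$, which gives (a). By \eqref{eq:sim},
\[
\sqrt{1-t}\,(S^*A-\bW)(x,t)=u(y,\tau),\qquad (1-t)\,|F_A(x,t)|=|F_{W+u}(y,\tau)| .
\]
Since $\|u(\tau)\|_1\le M\|\tilde A_0\|_X(1-t)^\delta$, we obtain (b) and (c) after changing $M$. This also proves Theorem \ref{thm:intro}.

\emph{Data of class $C^{2,\alpha}_{\loc}$.} Only the regularity of $S$ and $A$ needs further attention. By Theorem \ref{thm:heat}, $\phi$ is smooth for $t>0$, and $w=\nabla^2\phi$ is locally of class $C^{\alpha,\alpha/2}$ up to $t=0$. Differentiating \eqref{eq:semilinear} twice gives $(\partial_t-\Delta)w=b^i\partial_iw+g$, where $b^i$ and $g$ are also locally $C^{\alpha,\alpha/2}$ up to $t=0$. Apply Theorem \ref{thm:Schauder} to $w-w(x,t)$ on the cylinder of radius $\sqrt{t/2}$ ending at $(x,t)$. It yields
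\[
|\nabla^3\phi|+|\nabla^4\phi|\le Ct^{\alpha/2-1}\qquad\text{on }B\times(0,T],
\]
for every ball $B$ and every $T<1$. Hence $\int_0^T\|\omega(t)\|_{C^3(\bar B)}\,dt<\infty$, and \eqref{eq:gauge} has a solution $S\in C([0,T];C^3(\bar B))$.

It follows that $A$, $\nabla A$ and $\nabla^2A$ are continuous up to $t=0$. By \eqref{eq:YM}, so is $\partial_tA$. Parts (a)--(c) hold as before. Finally, put $S_0=S(\frac12)$ and $\hat S=S_0^{-1}S$. Then $\partial_t\hat S=\hat S\omega$ and $\hat S(\frac12)=\Id$, so $\hat S$ is smooth for $t>0$. Therefore $S_0^*A=(\hat S^{-1})^*\psi$ is smooth for $t>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
Choose a $1$-form $\varphi\in C_c^\infty(B_1)$ with $\varphi(0)=0$ and $|d\varphi(0)|=1$. Let $\tilde A_0=\kappa\,\varphi(\cdot-p)$, where $\kappa>0$ is small and $p\in\RR^n$. Since $\cR(\tilde A_0,0)(0)=\Pi_{>0}\tilde A_0$, the second estimate in \eqref{eq:est} and Lemma \ref{lem:eigen} give
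\[
\|A(\cdot,0)-W-\tilde A_0\|_X\le C\big(\kappa^2+\|\tilde A_0\|_\rho\big).
\]
As $|p|\to\infty$, the norm $\|\tilde A_0\|_\rho$ tends to zero, and so do $W(\pm p)$ and $\nabla W(\pm p)$. Hence
\[
|F_A(p,0)|\ge\kappa-C\kappa^2-o(1),\qquad |F_A(-p,0)|\le C\kappa^2+o(1).
\]
For $\kappa$ small and then $|p|$ large, these two values differ. But the gauge-invariant function $|F_A|$ is radial for an equivariant connection.
\end{proof}

The proofs of the main results are now complete. We end with two complements.

\begin{remark}\label{rem:smooth}
For data that are only $C^{2,\alpha}$, the gauge transformation in (d) cannot be omitted. Suppose that $A$ is a classical solution that is smooth for $t>0$, and let $E=\partial_tA$. With $D_i$ and $F_{ij}$ taken with respect to $A$, we have
\[
D_iE_i=0,\qquad \partial_tE_j=D_iD_iE_j+2[E_i,F_{ij}].
\]
Theorem \ref{thm:Schauder} and interpolation bound $E(t)$ locally in $C^{1,\beta}$ by $Ct^{-(1+\beta)/2}$, for every $\beta<1$. Integrating $\partial_t(\partial_iA_i)=-[A_i,E_i]$ in time then gives $\partial_iA_i(\cdot,0)\in C^{1,\beta}_{\loc}$. By (a), the divergence of $\tilde A_0$ must lie in $C^{1,\beta}_{\loc}$ too. This fails for general $C^{2,\alpha}$ data when $\beta>\alpha$.
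\end{remark}

The next statement gives the two spatial decay estimates of \cite[Theorem 4.1]{KL}, where $\cR(f,0)$ is denoted by $\iota_+(f)$.

\begin{proposition}\label{prop:weights}
Let $0<\gamma\le\frac12$ and $0<\delta<\min\{\gamma/2,\lambda_{I+1}\}$. For $\bullet\in\{0,1,X\}$, replace $\|f\|_\bullet$ by $\sup_y\jp y^{1-\gamma}\|f\|_{\bullet;B_1(y)}$, where $\|\cdot\|_{\bullet;B_1(y)}$ is the same norm taken over $B_1(y)$. Then Theorem \ref{thm:rescaled} remains true, and in addition
\[
|u-\cR(f,0)|\le C\|f\|_X^2\,\jp y^{-1}\qquad\text{on }\RR^n\times[0,\infty).
\]
\end{proposition}

\begin{proof}
For $q\ge0$ we have $\jp{x-z}^{-q}\le C\jp x^{-q}\jp z^{q}$. Hence
\begin{equation}\label{eq:Peetre}
|\nabla^mG_\theta|*\jp{\cdot}^{-q}\le C_q\,\theta^{-m/2}\jp{\cdot}^{-q}\qquad(m\le2,\ 0<\theta\le1).
\end{equation}
Also $\jp{e^{-\tau/2}y}\ge e^{-\tau/2}\jp y$. Taking $q=1-\gamma$, we see that the proof of Lemma \ref{lem:heat} applies to the weighted norms, with $Ce^{-\gamma\tau/2}$ in place of $e^{-\tau/2}$. The rest of Section \ref{sec:linear} and the proof of Theorem \ref{thm:rescaled} are unchanged, except that the condition $\delta<\frac12$ becomes $\delta<\gamma/2$.

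In particular, $|K\xi_k|\le C\jp y^{-3/2}$ for $k\le I$, by Lemma \ref{lem:eigen} and \eqref{eq:K}. Since $(-\lambda_k-L_0)\xi_k=K\xi_k$, we have $\xi_k=\int_0^\infty e^{\lambda_k\tau}P_\tau K\xi_k\,d\tau$. So \eqref{eq:Peetre} gives
\[
|\xi_k(y)|\le C\int_0^\infty e^{-\tau/2}\jp{e^{-\tau/2}y}^{-3/2}\,d\tau\le C\jp y^{-1}.
\]
Now put $w=u-\cR(f,0)$, so that $w=P_\tau w(0)+\cG(Kw+\cN(u))$. The form $w(0)$ is a combination of $\xi_1,\dots,\xi_I$. By \eqref{eq:est}, \eqref{eq:K} and $\gamma\le\frac12$,
\[
|w(0)|\le C\|f\|_X^2\jp y^{-1},\qquad |Kw+\cN(u)|\le C\|f\|_X^2\,e^{-\delta\tau}\jp y^{-1}.
\]
Finally, \eqref{eq:Peetre} with $q=1$ gives $P_\tau\jp\cdot^{-1}\le C\jp\cdot^{-1}$ uniformly in $\tau$. The last estimate follows.
\end{proof}

\appendix
\section{Parabolic Schauder estimates}\label{app}

The two classical results below are used only for local regularity. Here $0<\alpha<1$, and $C^{s,s/2}$ denotes the parabolic H\"older class.

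\begin{theorem}[{\cite[Chapter IV]{LSU}}]\label{thm:heat}
Let $w$ be continuous on $\RR^n\times[0,1)$, and suppose that $(\partial_t-\Delta)w=g$ in the sense of distributions. The following hold locally on $\RR^n\times[0,1)$.
\begin{enumerate}
\item[(a)] If $g$ is bounded and $w(\cdot,0)\in C^2$, then $w,\nabla w\in C^{\alpha,\alpha/2}$.
\item[(b)] If $m\ge0$ is an integer, $g\in C^{m+\alpha,(m+\alpha)/2}$ and $w(\cdot,0)\in C^{m+2,\alpha}$, then $w\in C^{m+2+\alpha,(m+2+\alpha)/2}$.
\end{enumerate}
Locally on $\RR^n\times(0,1)$, both statements hold with no assumption on $w(\cdot,0)$.
\end{theorem}

\begin{theorem}[interior estimate for systems, \cite{Schlag}]\label{thm:Schauder}
Let $0<R\le1$ and $Q=B_R(x)\times[t-R^2,t]$. Let $w$ be a smooth vector-valued solution of
\[
(\partial_t-\Delta)w=b^i\partial_iw+cw+g\qquad\text{in }Q,
\]
where the matrices $b^i$ and $c$ have $C^{\alpha,\alpha/2}(Q)$-norm at most $\Lambda$. Then
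\[
R\,|\nabla w(x,t)|+R^2|\nabla^2w(x,t)|\le C\Big(\sup_Q|w|+R^2\|g\|_{C^{\alpha,\alpha/2}(Q)}\Big),
\]
where $C$ depends only on $\alpha$, $\Lambda$ and the dimensions.
\end{theorem}

\begin{thebibliography}{CCMS24}

\bibitem[BDS17]{BDS}
P.~Biernat, R.~Donninger, and B.~Sch\"orkhuber.
Stable self-similar blowup in the supercritical heat flow of harmonic maps.
\emph{Calc. Var. Partial Differential Equations}, 56, 2017. arXiv:1610.09497.

\bibitem[BK94]{BK}
J.~Bricmont and A.~Kupiainen.
Universality in blow-up for nonlinear heat equations.
\emph{Nonlinearity}, 7:539--575, 1994.

\bibitem[CCMS24]{CCMS}
O.~Chodosh, K.~Choi, C.~Mantoulidis, and F.~Schulze.
Mean curvature flow with generic initial data.
\emph{Invent. Math.}, 237, 2024.

\bibitem[CM22]{CM}
K.~Choi and C.~Mantoulidis.
Ancient gradient flows of elliptic functionals and Morse index.
\emph{Amer. J. Math.}, 144(2):541--573, 2022.

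\bibitem[CRS19]{CRS}
C.~Collot, P.~Rapha\"el, and J.~Szeftel.
On the stability of type I blow up for the energy super critical heat equation.
\emph{Mem. Amer. Math. Soc.}, 260, 2019. arXiv:1605.07337.

\bibitem[DeT83]{DeTurck}
D.~M. DeTurck.
Deforming metrics in the direction of their Ricci tensors.
\emph{J. Differential Geom.}, 18(1):157--162, 1983.

\bibitem[DS19]{DS}
R.~Donninger and B.~Sch\"orkhuber.
Stable blowup for the supercritical Yang--Mills heat flow.
\emph{J. Differential Geom.}, 113(1):55--94, 2019.

\bibitem[Gas02]{Gastel}
A.~Gastel.
Singularities of first kind in the harmonic map and Yang--Mills heat flows.
\emph{Math. Z.}, 242:47--62, 2002.

\bibitem[GKS26]{GKS}
I.~Glogi\'c, S.~Kistner, and B.~Sch\"orkhuber.
Stable blowup profile for a semilinear heat equation with spatially inhomogeneous nonlinearity.
arXiv:2604.19389, 2026.

\bibitem[Gro01]{Grotowski}
J.~F. Grotowski.
Finite time blow-up for the Yang--Mills heat flow in higher dimensions.
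\emph{Math. Z.}, 237(2):321--333, 2001.

\bibitem[GS20]{GS}
I.~Glogi\'c and B.~Sch\"orkhuber.
Nonlinear stability of homothetically shrinking Yang--Mills solitons in the equivariant case.
\emph{Comm. Partial Differential Equations}, 45(8):887--912, 2020.

\bibitem[GW26]{GW}
J.~E. Greilhuber and D.~Wallauch.
On the mode stability of a self-similar blow-up of Yang--Mills heat flow in five dimensions.
arXiv:2611.28320, 2026.

\bibitem[KL24]{KL}
J.~Kim and S.~Lee.
Type-I blowup solutions for Yang--Mills flow.
arXiv:2411.19293, 2024.

\bibitem[Lax54]{Lax}
P.~D. Lax.
Symmetrizable linear transformations.
\emph{Comm. Pure Appl. Math.}, 7:633--647, 1954.

\bibitem[LSU68]{LSU}
O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'ceva.
\emph{Linear and quasi-linear equations of parabolic type}.
Amer. Math. Soc., 1968.

\bibitem[Nai94]{Naito}
H.~Naito.
Finite time blowing-up for the Yang--Mills gradient flow in higher dimensions.
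\emph{Hokkaido Math. J.}, 23(3):451--464, 1994.

\bibitem[R{\aa}d92]{Rade}
J.~R{\aa}de.
On the Yang--Mills heat equation in two and three dimensions.
\emph{J. Reine Angew. Math.}, 431:123--163, 1992.

\bibitem[RS75]{RS}
M.~Reed and B.~Simon.
\emph{Methods of modern mathematical physics II: Fourier analysis, self-adjointness}.
Academic Press, 1975.

\bibitem[Sch96]{Schlag}
W.~Schlag.
Schauder and $L^p$ estimates for parabolic systems via Campanato spaces.
\emph{Comm. Partial Differential Equations}, 21(7--8):1141--1175, 1996.

\bibitem[Str94]{Struwe}
M.~Struwe.
The Yang--Mills flow in four dimensions.
\emph{Calc. Var. Partial Differential Equations}, 2:123--150, 1994.

\bibitem[Wal19]{Waldron}
A.~Waldron.
Long-time existence for Yang--Mills flow.
\emph{Invent. Math.}, 217(3):1069--1147, 2019.

\bibitem[Wei04]{Weinkove}
B.~Weinkove.
Singularity formation in the Yang--Mills flow.
\emph{Calc. Var. Partial Differential Equations}, 19(2):211--220, 2004.

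\end{thebibliography}

\end{document}
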